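# Stable gases of colliding crystallites in the active phase-field-crystal model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The active phase-field-crystal (aPFC) model supports crystallites that travel through a liquid and collide. Simulations have led to the conclusion that they cannot form a stable gas in one dimension, because irregular free paths cause annihilation. We prove that stable gases do exist. At high activity the model reduces to a gradient dynamics for a right- and a left-traveling field that interact only through their mean intensities. Its energy controls the full model for all times. For weak rotational diffusion and any prescribed numbers of right- and left-moving crystallites, we construct open sets of irregularly spaced initial states for which both numbers are conserved forever. For the parameters of the earlier simulations we prove a weaker persistence result at high activity. We also find the sharp activity threshold below which the model has a Lyapunov functional.

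## I. Introduction

Passive and active systems can form similar patterns for different reasons. A passive crystal lowers its free energy and comes to rest. An assembly of self-propelled particles consumes energy, so its crystalline clusters may move and collide indefinitely. Whether the clusters survive their collisions then determines the long-time state.

A minimal continuum description is the aPFC model of Menzel and Löwen [1]. Its passive limit has localized states (LS), or crystallites, that coexist with a liquid [2]. Activity can set them in motion [3]. Ophaus, Kirchner, Gurevich and Thiele [4] mapped the existence regions of traveling LS and distinguished elastic from inelastic collisions. In their simulations an LS needs a minimal free path to recover from a collision. They concluded that a stable gas of LS is impossible, apart from artificial, regularly spaced arrangements.

Later work treats two dimensions [5], mixtures [6], a hidden structure behind resting asymmetric states [7], and density-dependent motility [8]. To our knowledge it contains neither a stable gas of counter-propagating LS nor a proof that colliding LS persist.

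Here we show that the conclusion of Ref. [4] does not hold for the model in general. Our main result, Theorem 3, gives gases with arbitrarily many members and an arbitrarily broad spectrum of initial free paths. The number of members moving in each direction is conserved for all times.

Several ideas have precedents. Mean-field coupling of counter-propagating waves is known for small amplitudes [9,10]; here it arises at finite amplitude. The reduced energy contains a term of Ohta–Kawasaki type [11], which is known to support localized structures [12]. Our scaling is a one-dimensional analogue of the screened droplet regime of Ref. [13]. Periodic minimizers of second-order energies, and the use of reflection at extrema to study them, go back to Refs. [14,15]. We prove the versions that we need.

Section II introduces the model, and Sec. III treats low and high activity. Section IV characterizes the LS of low energy. Section V constructs the gas, and Sec. VI concludes.

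## II. The model

### A. Governing equations

On a ring of length $L$, the density modulation $\psi$ and the polarization $P$ obey

$$
\partial_t\psi=\partial_{xx}\mu[\psi]-v_0\partial_xP,\qquad 
\partial_tP=-KP-v_0\partial_x\psi, \tag{1}
$$

where

$$
\mu[\psi]=[\epsilon+(1+\partial_{xx})^2]\psi+(\bar\psi+\psi)^3,\qquad K=C_1(D_r-\partial_{xx}).
$$

Here $v_0\ge 0$ is the activity, $\bar\psi$ the mean density, $\epsilon$ the temperature, and $C_1,D_r>0$. The chemical potential $\mu$ is the variation of the PFC energy $\mathcal F_{\rm pfc}$. The reference parameters of Ref. [4] are $\epsilon=-1.5$, $C_1=0.1$, $D_r=0.5$. We abbreviate

$$
\tau=\epsilon+C_1,\qquad \gamma=C_1D_r .
$$

The field $\psi$ has zero mean. The mean of $P$ decays and decouples, so we set it to zero. We write $\|\cdot\|$ for the unnormalized $L^2$ norm and $\partial_x^{-1}$ for the primitive with zero mean. Positive constants $c,C$ may change from line to line.

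### B. Uniform bounds and comoving fields

**Lemma 1.** Solutions starting in a bounded set of $H^3$ remain in a bounded set of $H^3$, uniformly in $t\ge0$ and in $v_0$.

*Proof.* Let $Y_j=\frac12(\|\partial_x^j\psi\|^2+\|\partial_x^jP\|^2)$. The terms containing $v_0$ cancel in every $\dot Y_j$.

Since $\langle\psi,\mu\rangle\ge\|\psi\|^2-C$, we have $\dot Y_{-1}\le C-cY_{-1}$. In $\dot Y_0$ the nonlinearity contributes $-3\int(\bar\psi+\psi)^2\psi_x^2\le0$, so interpolation gives $\dot Y_0\le CY_{-1}-cY_0$.

Finally, put $D=\|\partial_x^6\psi\|$. With $Y_0$ bounded, the Gagliardo–Nirenberg inequalities give

$$
\|\partial_{xx}(\bar\psi+\psi)^3\|\le C(1+\|\psi\|_\infty)^2\|\psi_{xx}\|\le C(1+D)^{1/2}.
$$

Hence $\dot Y_3\le-\frac12D^2+C(1+D)^{3/2}-\gamma\|\partial_x^3P\|^2\le C-cY_3$. ∎

The same estimates give global well-posedness by Galerkin approximation. The bounds are locally uniform in the other parameters.

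Define right- and left-traveling fields $\psi_\pm$ by

$$
\begin{aligned}
\psi(x,t)&=\psi_+(x-v_0t,t)+\psi_-(x+v_0t,t),\\
P(x,t)&=\psi_+(x-v_0t,t)-\psi_-(x+v_0t,t).
\end{aligned}
$$

Then Eq. (1) is exactly equivalent to

$$
2\partial_t\psi_\pm=\partial_{xx}\mu\big[\psi_\pm+\psi_\mp(\cdot\pm s)\big]-K\big(\psi_\pm-\psi_\mp(\cdot\pm s)\big),\qquad s=2v_0t. \tag{2}
$$

By Lemma 1 the right-hand side is bounded in $H^{-3}$. Interpolation between $H^{-3}$ and $H^3$ yields

$$
\|\psi_\pm(t)-\psi_\pm(t')\|_{H^2}\le C|t-t'|^{1/6}, \tag{3}
$$

with $C$ independent of $v_0$.

## III. Overall phase behavior

### A. Low activity

**Theorem 1.** If $v_0<v_*:=2C_1\sqrt{D_r}$, every solution approaches the set of resting states, for any $\epsilon$, $\bar\psi$ and $L$. For every $v_0>v_*$ there are parameters at which traveling states exist.

*Proof.* Put $Q=P+v_0K^{-1}\psi_x$ and $\nu=\mu+v_0^2K^{-1}\psi$. Then

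$$
\partial_t\psi=\partial_x(\nu_x-v_0Q),\qquad 
\partial_tQ=-KQ+v_0K^{-1}\partial_{xx}(\nu_x-v_0Q).
$$

Consider

$$
\mathcal L=\mathcal F_{\rm pfc}+\tfrac12v_0^2\langle\psi,K^{-1}\psi\rangle+\tfrac12\langle Q,K(-\partial_{xx})^{-1}Q\rangle .
$$

The mixed terms in its time derivative cancel, leaving

$$
\dot{\mathcal L}=-\|\nu_x\|^2-\big\langle Q,[K^2(-\partial_{xx})^{-1}-v_0^2]Q\big\rangle
\le-\|\nu_x\|^2-(v_*^2-v_0^2)\|Q\|^2 .
$$

Here we used $C_1(D_r+k^2)/|k|\ge v_*$. The dissipation vanishes only at rest, and orbits are precompact in $H^2$. LaSalle's principle proves the first claim.

For $v_0>v_*$, take $k=\sqrt{D_r}$ and $L=2\pi/k$. Choose $\epsilon$ so that the linearization about the liquid has zero trace in this mode. Its eigenvalues are then $\pm ik(v_0^2-v_*^2)^{1/2}$, and they cross the imaginary axis transversally as $\epsilon$ varies. No other neutral mode has this phase velocity, because $C_1(D_r+k^2)/|k|$ is minimal only at $|k|=\sqrt{D_r}$. Traveling states therefore emerge in a Hopf bifurcation. ∎

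For the reference parameters $v_*\approx0.141$. This density-independent bound lies just below the drift thresholds $0.157$–$0.169$ reported in Ref. [4].

### B. High activity

For a background density $p$, define

$$
\omega_p(f)=\tfrac12(f''+f)^2+\tfrac12(\tau+3p^2)f^2+pf^3+\tfrac14f^4 .
$$

For fields with zero mean, introduce

$$
\mathcal F_0[f]=\int\omega_{\bar\psi}(f)\,dx+\frac\gamma2\|\partial_x^{-1}f\|^2,
$$

$$
\mathcal E=\mathcal F_0[\psi_+]+\mathcal F_0[\psi_-]+\frac{3}{2L}\|\psi_+\|^2\|\psi_-\|^2. \tag{4}
$$

Average Eq. (2) over the shift $s\in[0,L]$. Terms linear in $\psi_\mp$ vanish. The cubic term becomes $(\bar\psi+\psi_\pm)^3+3\psi_\pm\|\psi_\mp\|^2/L$, up to a constant. The averaged equations are therefore the gradient dynamics

$$
2\partial_t\psi_\pm=\partial_{xx}\frac{\delta\mathcal E}{\delta\psi_\pm},\qquad 
\dot{\mathcal E}=-2\sum_\pm\|\partial_x^{-1}\partial_t\psi_\pm\|^2. \tag{5}
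$$

Averaging normally controls only finite times. The gradient structure gives more.

**Theorem 2.** Fix all parameters except $v_0$, a bounded set $B\subset H^3$, and numbers $e_1<e_2$. There is a $v_1$ such that, for $v_0\ge v_1$, every solution of Eq. (1) starting in $B$ with $\mathcal E(0)\le e_1$ satisfies $\mathcal E(t)<e_2$ for all $t\ge0$.

*Proof.* The critical values of $\mathcal E$ form a null set. Indeed, near a critical point in $H^2$, $\mathcal E$ is uniformly convex in the Fourier modes above some cutoff. Eliminating these modes by the implicit function theorem leaves a smooth function of finitely many variables, to which Sard's theorem applies. Countably many such neighborhoods suffice. We may thus choose a noncritical value $e\in(e_1,e_2)$.

We claim that, for large $v_0$, $\mathcal E(t_0)\le e$ implies both $\mathcal E<e_2$ on $[t_0,t_0+1]$ and $\mathcal E(t_0+1)\le e$. The theorem follows by iteration.

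Suppose the claim fails along a sequence $v_0\to\infty$, and translate each time interval to $[0,1]$. By Lemma 1 and Eq. (3), a subsequence of $\psi_\pm$ converges in $C([0,1];H^2)$. The right-hand side of Eq. (2) is continuous from $H^2\times H^2\times\mathbb R$ to $H^{-4}$ and is $L$-periodic in $s$. In the weak formulation we may therefore replace the fields by their limits, and then the rapidly oscillating function of $s$ by its mean. The limit solves Eq. (5).

Its energy is nonincreasing and initially at most $e$, so it never reaches $e_2$. Failure of the claim then requires $\mathcal E(1)\ge e$. By Eq. (5) the limit is a critical point at level $e$, a contradiction. ∎

Equation (4) identifies the effect of collisions at high activity. Each population raises the temperature of the other by $3\|\psi_\mp\|^2/L$. For $N$ crystallites of intensity $I$ moving in each direction, this shift is $3I/(2\lambda)$, where $\lambda=L/(2N)$ is the *mean* free path. Individual free paths do not enter.

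## IV. Localized states

Throughout this section we assume

$$
-\tfrac32\le\tau<-\tfrac14,
$$

which includes the reference value $\tau=-1.4$.

### A. Coexistence in the passive case

We first omit the nonlocal term of $\mathcal F_0$. Let $b$ be the smallest number $b\ge b_c:=\sqrt{-\tau/3}$ such that $\int\omega_{-b}(u)\,dx\ge0$ for all $u\in H^2(\mathbb R)$. It exists because this condition is closed and holds pointwise when $b^2\ge-\tau$.

At $b_c$, the function $A\cos x+\frac32b_cA^2$ has mean energy $\frac3{32}(1+4\tau)A^4+O(A^6)$, which is negative for small $A$. Cutting it off after many periods shows that $b>b_c$. The density $-b$ is that of the liquid at coexistence.

Write

$$
\omega=\omega_{-b},\quad \Omega_J[u]=\int_J\omega(u)\,dx,\quad r=\tau+3b^2>0,\quad \chi=1+r,\quad z=(u,u').
$$

We omit $J$ when it is the whole domain. Fix a small $\theta>0$ such that $g(u):=\frac r2u^2-bu^3+\frac14u^4\ge\frac r4u^2$ for $|u|\le\theta$. Then

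$$
\omega\ge\tfrac14(u^2+u''^2)-C\ \text{ everywhere},\qquad 
\omega\ge c(u^2+u''^2)\ \text{ where }|u|\le\theta. \tag{6}
$$

Moreover $\chi-2b^2>1+2\tau/3\ge0$, so

$$
V(u):=\tfrac12u^2+g(u)\ge c(u^2+u^4).
$$

We repeatedly use two operations.

*Reflection.* Periodic functions have nonnegative energy per period, as cutting off many periods shows. Even reflection then gives $\Omega_J\ge0$ whenever $u'$ vanishes at the finite ends of $J$.

*Capping.* At an end of any interval we can attach a cubic polynomial of unit length that brings $z$ to zero. This costs at most $C(|z|^2+|z|^4)$. Hence

$$
\Omega_J\ge-C\sum_{\text{ends of }J}(|z|^2+|z|^4). \tag{7}
$$

**Lemma 2.** Let $u\in H^2$ be defined on the line or on a ring of length at least one, with $\Omega[u]\le M$.

(a) On every unit interval $\|u\|_{H^2}\le C(M)$. On every interval $|\Omega_J|\le C(M)$.

(b) If $|z|\ge\theta_1>0$ on $J$, then $\int_Ju\,dx\ge c|J|-C$, with constants depending on $M$ and $\theta_1$.

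(c) The barrier $\sigma_0:=\inf\{\Omega[w]:w\in H^2(\mathbb R),\ \max|(w,w')|\ge\theta\}$ is positive.

*Proof.* (a) Partition the domain into cells with lengths in $[1,2]$. By Eq. (6), each cell has $\Omega_J\ge c\|u\|_{H^2(J)}^2-C$. Call a cell high if this lower bound is positive. At the ends of a maximal run of high cells, $|z|\le C$. By Eq. (7) the complement of the run has energy at least $-C$, so each cell in the run has energy at most $M+C$. If all cells are high, this bound is immediate. This proves the first claim. The second follows by applying Eq. (7) to $J$ and to its complement.

(b) Put $u_s=(1-s/b)u+s$. Direct differentiation gives

$$
\frac{d}{ds}\Omega_J[u_s]\Big|_{s=0}
=[u']_{\partial J}+\chi\int_Ju-\frac2b\Omega_J[u]-\int_Ju^2\Big(b+\frac{(u-2b)^2}{2b}\Big). \tag{8}
$$

By (a), the remainder in the expansion in $s$ is at most $Cs^2(|J|+1)$. On each unit subinterval, $\theta_1^2\le\int|z|^2\le C\|u\|_{L^2}\|u\|_{H^2}$. Hence $\int_Ju^2\ge c|J|-C$. Since $\Omega_J[u_s]\ge-C$ by Eq. (7), we obtain

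$$
s\Big(\chi\int_Ju-c|J|\Big)+Cs^2|J|\ge-C .
$$

A small fixed $s>0$ proves (b).

(c) Suppose that $\Omega[u_n]\to0$ for admissible $u_n$. Translate so that $0$ is the first point where $|z_n|=\theta$. By (a) and Eq. (6), a subsequence converges weakly in $H^2_{\rm loc}$ and strongly in $C^1_{\rm loc}$. Its limit satisfies $u\in H^2(-\infty,0)$ and $|z(0)|=\theta$.

For every test function $\zeta$, the inequality $\Omega[u_n+\zeta]-\Omega[u_n]\ge-o(1)$ passes to the limit. Thus

$$
u''''+2u''+\chi u-3bu^2+u^3=0 .
$$

In particular, $u$ and its first three derivatives vanish at $-\infty$, and $u$ is not identically zero on any interval.

The function $u$ cannot be monotone near $-\infty$. If $u>0$ and $u'\ge0$ there, then $(u'''+2u')'=-(\chi+o(1))u<0$. Successive integrations give $u'''<0$, $u''<0$ and $u'<0$, a contradiction. The opposite sign is treated in the same way.

Consequently $u'$ changes sign on both sides of some fixed interval $J_0\subset(-\infty,0)$, at negative $x$. For large $n$, $u_n$ has critical points on the negative axis that enclose $J_0$. The energy outside these points is nonnegative by reflection. The energy between them is at least $c\int_{J_0}u_n^2$, which does not tend to zero. This is a contradiction. ∎

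Fix $\theta_1\in(0,\theta)$ so small that a cap at $|z|=\theta_1$ costs at most $\sigma_0/4$. A **crystallite** is a maximal interval on which $|z|>\theta_1$ and within which $|z|$ exceeds $\theta$ somewhere. Its mass is the integral of $u$ over this interval.

By capping, each crystallite has energy at least $\sigma_0/2$. Outside the crystallites the second bound in Eq. (6) applies. Therefore $\Omega[u]\le M$ implies

$$
\#\{\text{crystallites}\}\le 2M/\sigma_0,\qquad \int_{\rm outside}(u^2+u''^2)\,dx\le CM. \tag{9}
$$

A **crystal** is a nonzero periodic function with zero energy per period. A **lap** is a bounded interval on which $u$ is monotone and at whose ends $u'=0$.

**Lemma 3.** On every lap,

$$
c\int_J(u''^2+u^2+u^4)\,dx\le\Omega_J+C. \tag{10}
$$

A crystal exists, and every crystal $U$ satisfies $\chi\int U\ge b\int U^2>0$, with integrals over one period.

*Proof.* On a lap, $\Omega_J=\int_J(\frac12u''^2-u'^2+V)$. For $R>0$, monotonicity gives

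$$
\int_{|u|\le R}u'^2\le2R\max|u'|\le CR\,(\|u\|^2+\|u''\|^2)^{1/2}.
$$

Integration by parts gives

$$
\int_{|u|>R}u'^2=-\int\operatorname{sgn}(u)(|u|-R)_+\,u''\le R^{-1}\int u^2|u''| .
$$

For a large fixed $R$, Young's inequality absorbs both terms and proves Eq. (10). The constants are uniform under small changes of $b$.

Now take $b_n\uparrow b$. By the definition of $b$ and approximation, some trigonometric polynomial $u_n$ has negative mean of $\omega_{-b_n}$. It therefore has a lap $J_n$ of negative energy. By Eq. (10), $u_n$ is bounded in $H^2(J_n)$. Negativity forces $\max_{J_n}|u_n|>\theta$. It also forces $|J_n|\ge\pi/\sqrt2$, by Poincaré's inequality for $u_n'$. At the parameter $b$ we thus have $\Omega_{J_n}[u_n]\le o(1)$.

If $|J_n|\to\infty$, the laps contain points where $z_n\to0$. Cut at such a point, reflect each piece about its other end, and cap. The two resulting functions have total energy $o(1)$, and one has amplitude at least $\theta$. This contradicts Lemma 2(c).

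The lengths are therefore bounded. A weak limit, extended by reflection, is a crystal. Every crystal minimizes the energy over its period, so the derivative (8) vanishes. This gives the last inequality. ∎

The surface energy of a large crystallite is

$$
\sigma:=\lim_{m\to\infty}\ \inf\{\Omega[u]:u\in H^2(\mathbb R),\ \|u\|^2\ge m\}.
$$

Capping many periods of a crystal shows $\sigma<\infty$. Equation (6) and Lemma 2(c) show $\sigma\ge\sigma_0$.

**Lemma 4.** For every $\eta>0$ there are a crystal $U$ and a compactly supported $W_0\in H^2$ with the following property. Inserting any number $k$ of periods of $U$ at a fixed point of $W_0$ gives $W_k\in H^2$ with $\Omega[W_k]\le\sigma+\eta$.

*Proof.* Take compactly supported $u_n$ with $\|u_n\|\to\infty$ and $\Omega[u_n]\to\sigma$. By Eq. (9) and Lemma 2(a), $u_n$ contains a crystallite of diverging length.

Every lap has bounded energy by reflection, and hence bounded $H^2$ norm by Eq. (10). Since $|z_n|>\theta_1$ in the crystallite, the gaps between critical points there are bounded. The crystallite thus contains a diverging number of disjoint intervals whose ends are critical points and whose lengths lie in $[1,C]$.

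These intervals and the remaining pieces all have nonnegative energy, so one of the intervals has energy $o(1)$. A subsequential limit on that interval extends by reflection to a crystal $U$. At the left end, $z_n$ converges to $(U(0),0)$. A local $o(1)$ correction in $H^2$ makes the match exact. Take $W_0$ to be the corrected $u_n$ for large $n$. Inserting periods of $U$ then costs nothing. ∎

### B. Crystallites in the active case

We now restore the nonlocal term. With $\beta=\sqrt{\sigma/\chi}$, a fixed $\Lambda>0$ and a small $\kappa>0$, choose

$$
D_r=\frac{\chi\kappa^2}{C_1},\qquad \bar\psi=-b+\beta\sqrt\kappa,\qquad L=\frac\Lambda\kappa. \tag{11}
$$

The crystallites of a zero-mean field $f$ are those of $u=f+\beta\sqrt\kappa$. Put $X=\kappa x$ and $H=\sqrt\kappa\,\partial_x^{-1}f$. Expanding about the two background densities gives

$$
\mathcal F_0[f]=\Omega[u]+\frac\chi2\int H^2dX-\frac{\sigma\Lambda}2+o(1),\qquad 
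\frac{dH}{dX}=\frac u{\sqrt\kappa}-\beta, \tag{12}
$$

where $o(1)$ is independent of $f$ and vanishes as $\kappa\to0$.

**Lemma 5.** Let $0<\alpha<\frac12\sqrt{\sigma_0/\sigma}$. For sufficiently small $\kappa$, the following hold uniformly on the set $\{\mathcal F_0\le\alpha^2\sigma\}$.

(a) $\mathcal F_0\ge-o(1)$.

(b) Every crystallite has length $O(\kappa^{-1/2})$ and mass within a relative error $2\alpha$ of $2\beta/\sqrt\kappa$. Distinct crystallites are at least $\kappa^{-1}\ln(1/4\alpha^2)$ apart.

(c) The number of crystallites is locally constant in the $H^2$ topology.

*Proof.* Consider any sequence of such fields with $\kappa\to0$. We pass to subsequences freely.

*Compactness.* By Eq. (12), $\Omega[u]$ is bounded. The total mass is $\beta\Lambda/\sqrt\kappa\ll L$, so Lemma 2(b) excludes $|z|>\theta_1$ on the whole ring. By Eq. (9), the number of crystallites is bounded. The function equal to $u/\sqrt\kappa$ outside them and to zero inside is bounded in $L^2(dX)$. Let $\rho$ be its weak limit.

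The crystallites therefore have total mass $O(\kappa^{-1/2})$. By Lemma 2(b), each has mass at least $-C$ and length $O(\kappa^{-1/2})$. On the scale $X$ they shrink to finitely many distinct points $X_i$. The mass collected at $X_i$, multiplied by $\sqrt\kappa$, converges to a number $2\beta m_i\ge0$. The functions $H$ have bounded variation and converge in $L^2$. Their limit satisfies

$$
H'=\rho-\beta+2\beta\sum_im_i\,\delta(X-X_i). \tag{13}
$$

*Energy of the crystallites.* Enclose the crystallites converging to $X_i$ in an interval of length $o(1/\kappa)$ at whose ends $z\to0$. This is possible by Eq. (9). Capping shows that the energy of this interval is at least $S_i-o(1)$, where

- $S_i=\sigma_0$ if $m_i=0$;
- $S_i=\sigma$ if $m_i>0$ and the interval contains one crystallite;
- $S_i=\sigma+\sigma_0/2$ if $m_i>0$ and it contains several.

For the last two cases, note that $m_i>0$ forces a crystallite of diverging length, and hence of diverging $L^2$ norm. In the last case we also cut between two crystallites, at a point with $|z|=\theta_1$. The two caps cost at most $\sigma_0/2$. The resulting functions have energies at least $\sigma-o(1)$ and $\sigma_0$.

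*Energy of the liquid.* Outside these intervals, $(u''+u)/\sqrt\kappa$ is bounded in $L^2(dX)$ and converges weakly to $\rho$, because $\partial_{xx}=\kappa^2\partial_{XX}$. For each small fixed $\vartheta>0$, the part of this region where $|u|>\vartheta$ has $X$-measure $O(\kappa)$, and $g\ge0$ there. On the rest, $g(u)\ge(r/2-b\vartheta)u^2$. Weak lower semicontinuity, followed by $\vartheta\to0$, bounds the liquid energy below by $\frac\chi2\int\rho^2dX-o(1)$.

*Screening.* The periodic Green function of $1-\partial_{XX}$ is

$$
G(X)=\tfrac12\sum_{k\in\mathbb Z}e^{-|X+k\Lambda|}.
$$

Put $\Phi=2\beta\sum_im_iG(\cdot-X_i)$. Equation (13) gives $\int(\rho-\beta)\,dX=-2\beta\sum_im_i$. Using it again to integrate $H\Phi'$ by parts, we find

$$
\begin{aligned}
\frac\chi2\int(\rho^2+H^2)\,dX-\frac{\sigma\Lambda}2
={}&-2\sigma\sum_im_i+2\sigma\sum_{i,j}m_im_jG(X_i-X_j)\\
&+\frac\chi2\int\big[(\rho-\beta+\Phi)^2+(H+\Phi')^2\big]dX .
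\end{aligned} \tag{14}
$$

Let $d_{ij}$ be the distance between $X_i$ and $X_j$ on the ring. Collecting the bounds gives

$$
\liminf\mathcal F_0\ge\sum_i\big[S_i-\sigma+\sigma(m_i-1)^2\big]+\sigma\sum_{i\ne j}m_im_je^{-d_{ij}}. \tag{15}
$$

Every term is nonnegative, which proves (a). Since $\alpha^2\sigma<\sigma_0/2$, each $X_i$ carries exactly one crystallite, and $|m_i-1|\le\alpha$. As $m_i\ge\frac12$, we also get $e^{-d_{ij}}\le2\alpha^2$. This proves (b), since a violating sequence would have a subsequence with these properties.

We have also shown that the number of crystallites eventually equals the number of jumps of the limit $H$. If (c) failed for arbitrarily small $\kappa$, we could choose two sequences with different numbers of crystallites and the same limit $H$. This is impossible. ∎

The lower bound (15) is nearly attained by irregular arrangements.

**Lemma 6.** Take $N$ points $X_i$ on the ring of length $\Lambda$, with all consecutive gaps at least $d$. For every $\eta>0$ and sufficiently small $\kappa$ there is a smooth zero-mean field $f$ with

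$$
\mathcal F_0[f]\le\frac{2\sigma N}{e^d-1}+\eta,\qquad 
\|f\|^2\le(1+\eta)\frac{2\beta\chi N}{b\sqrt\kappa}.
$$

The limit $H$ of these fields jumps exactly at the $X_i$.

*Proof.* Apply Lemma 4 with tolerance $\eta/(2N)$, and choose $k$ so that $\int W_k=2\beta/\sqrt\kappa+O(1)$. By Lemma 3 this is possible, and $\|W_k\|^2\le(\chi/b)\int W_k+O(1)$.

Set all $m_i=1$. Approximate $\beta-\Phi$ in $L^2$ by a smooth $\rho$ that has the same integral and vanishes near the $X_i$. Define

$$
u(x)=\sum_iW_k(x-X_i/\kappa)+\sqrt\kappa\,\rho(\kappa x),
$$

adding to $\rho$ a smooth $O(\sqrt\kappa)$ correction, also supported away from the $X_i$, that makes the total mass exact. The summands have disjoint supports for small $\kappa$. The energy of the last one tends to $\frac\chi2\int\rho^2dX$.

The last integral in Eq. (14) can be made arbitrarily small by the choice of $\rho$. Up to an error smaller than $\eta$, the energy is therefore at most

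$$
\sigma\Big[2\sum_{i,j}G(X_i-X_j)-N\Big]\le2\sigma N\sum_{l\ge1}e^{-ld}=\frac{2\sigma N}{e^d-1}.
$$

The norm bound follows from $\|f\|\le\|u\|$. A sufficiently fine mollification preserves both estimates. ∎

## V. Interaction of traveling LS

### A. Gas of colliding LS

We can now state the main result.

**Theorem 3.** Let $C_1>0$, $-\frac32\le\epsilon+C_1<-\frac14$, and $0<\alpha<\frac12\sqrt{\sigma_0/\sigma}$. Given integers $N_+,N_-\ge1$, choose $d$ and $\Lambda$ such that

$$
\frac{2(N_++N_-)}{e^d-1}+\frac{6\chi N_+N_-}{b^2\Lambda}<\frac{\alpha^2}4. \tag{16}
$$

Choose any two sets of $N_+$ and $N_-$ points on the ring of length $\Lambda$, with consecutive gaps of at least $d$ within each set.

For all sufficiently small $\kappa$, with the parameters (11), there is a nonempty open set of initial states in $H^3$ whose crystallites lie at these points, up to $o(1)$ on the scale $X$. There is also a $v_1$ such that, for $v_0\ge v_1$, the corresponding solutions of Eq. (1) have the following properties **for all $t\ge0$**.

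1. The field $\psi_+$ contains exactly $N_+$ crystallites, and $\psi_-$ contains exactly $N_-$.
2. Each crystallite has length $O(\kappa^{-1/2})$ and mass within a relative error $2\alpha$ of $2\beta/\sqrt\kappa$. Crystallites moving in the same direction remain at least $\kappa^{-1}\ln(1/4\alpha^2)$ apart.
3. During a time $L/(2v_0)$, in which the two populations pass completely through each other, $\psi_\pm$ change by only $O(v_0^{-1/6})$ in $H^2$.

*Proof.* Take $\psi_\pm(0)$ from Lemma 6. Since $\beta^2=\sigma/\chi$, the coupling energy is at most

$$
(1+\eta)^2\,\frac{6\sigma\chi N_+N_-}{b^2\Lambda}.
$$

By Eq. (16), $\mathcal E(0)<\alpha^2\sigma/3$ for small $\eta$ and $\kappa$. The proof of Lemma 5 shows that the initial numbers of crystallites are $N_\pm$. Both facts persist in a bounded open $H^3$ neighborhood.

By Theorem 2, $\mathcal E(t)<\alpha^2\sigma/2$ for all $t$ once $v_0$ is large. The coupling energy is nonnegative, and $\mathcal F_0\ge-o(1)$ for every field by Lemma 5(a). Hence

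$$
\mathcal F_0[\psi_\pm(t)]\le\alpha^2\sigma\qquad\text{for all }t\ge0 .
$$

The fields are continuous in time, so Lemma 5(c) gives property 1. Lemma 5(b) gives property 2, and Eq. (3) gives property 3. ∎

The gas also survives sufficiently small changes of $\epsilon$, $\bar\psi$, $C_1$ and $D_r$. The energy inequalities above have slack, and $\mathcal E$ depends continuously on these parameters, uniformly on the bounded set given by Lemma 1.

The free paths of a right-moving crystallite are half the gaps between the left-moving ones. These initial gaps are arbitrary above $d/\kappa$, so the ratio of the longest to the shortest can be as large as desired. Moreover, the time between collisions tends to zero as $v_0\to\infty$, whereas the relaxation dynamics (5) is independent of $v_0$. Survival therefore does not require time to recover between collisions.

### B. Persistence at the reference parameters

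Theorem 3 requires small $D_r$. A weaker statement holds at $\epsilon=-1.5$, $C_1=0.1$, $D_r=0.5$ and $\bar\psi=-0.7$, the values used for the gas simulations in Ref. [4]. It concerns mirror-symmetric states, with $\psi$ even and $P$ odd. This class is invariant and describes a box with reflecting walls.

**Theorem 4.** At these parameters there are a compactly supported profile $f_*$ and constants $e_*,n_*>0$ with the following property. Let $\psi_+(0)$ be a sum of $N\le n_*L$ arbitrarily placed, nonoverlapping copies of $f_*$, where $N\ge1$. Let $\psi_-(0)$ be its mirror image. For sufficiently large $v_0$,

$$
\|\psi_+(t)\|^2=\|\psi_-(t)\|^2\ge Ne_*\qquad\text{for all }t\ge0 .
$$

*Proof.* The quadratic part of $\mathcal F_0$ has symbol $\ell(k)=0.07+(1-k^2)^2+0.05/k^2$. Take

$$
f=\sum_{n=1}^7a_n\cos(nx/4),\qquad (a_n)=(7,9,10,10,7,3,1).
$$

Then $\sum_n\ell(n/4)a_n^2<240$. The function $f^2$ has mean $194.5$, and its cosine coefficients are

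$$
347,\ 291.5,\ 236,\ 196.5,\ 190,\ 196,\ 184,\ 154,\ 109,\ 64.5,\ 31,\ 11.5,\ 3,\ 0.5 .
$$

Thus $f^3$ has mean $5739.75$, and $f^4$ has mean less than $262300$. For $A=0.03$, the energy per unit length of $Af$ is less than

$$
A^2\big(60-0.7\cdot5739.75\,A+65575\,A^2\big)<-1.5A^2 .
$$

Cut off the primitive of $Af$ smoothly after many periods. This gives a compactly supported $h$ such that $f_*=h'$ satisfies

$$
\int\big[\omega_{\bar\psi}(f_*)+\tfrac\gamma2h^2\big]dx=:-e_*<0 .
$$

Put $I=\|f_*\|^2$ and $n_*=e_*/(3I^2)$. Subtracting the mean of a primitive lowers its norm, so

$$
\mathcal E(0)\le-2Ne_*+\frac{3N^2I^2}{2L}\le-\tfrac32Ne_* .
$$

Theorem 2 gives $\mathcal E(t)<-Ne_*$ for all times. Since $\ell>0$ and $\bar\psi f^3+f^4/4\ge-\bar\psi^2f^2$, we have $\mathcal F_0[f]\ge-0.49\|f\|^2$ for every $f$. Mirror symmetry makes the norms of $\psi_+$ and $\psi_-$ equal, and the claim follows. ∎

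Both counter-propagating populations thus retain an intensity proportional to $N$, however irregular the initial spacing.

## VI. Conclusion

The aPFC model has an energy structure at both ends of the activity range. Below $2C_1\sqrt{D_r}$, an exact Lyapunov functional excludes persistent motion. At high activity, the energy (4) confines the dynamics for all times. There the opposing population acts as a temperature shift set by the mean free path. This is consistent with the nearly activity-independent boundary of the elastic region found in Ref. [4] at large $v_0$.

Combining this confinement with the energy barriers of individual crystallites, we have proved that irregularly spaced, counter-propagating LS can form a stable gas. The result includes the values of $\epsilon$ and $C_1$ used in Ref. [4].

The results have definite limits. The thresholds for $v_0$ and $\kappa$ are not explicit, so they do not conflict with the decay simulated at $v_0=0.5$. Number conservation is proved for large crystallites at small $D_r$. At $D_r=0.5$ we have proved only persistence of intensity under mirror symmetry. Finally, condition (16) makes the gas more dilute as its membership grows. Number conservation for one-peak LS at the reference parameters, and at fixed density on an infinite line, remains open.
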